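\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\YD}{{}^{K}_{K}\mathcal{YD}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ot}{\otimes}
\newcommand{\Rt}{\boldsymbol{\Delta}}
\newcommand{\gen}[1]{K\langle #1\rangle}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Families of quantum subgroups of a finite quantum group}
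\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hopf algebra over an algebraically closed field of characteristic zero whose dimension is finite and not divisible by $8$. We prove that every irreducible component of the variety of Hopf subalgebras of $H$, or dually of Hopf algebra quotients, is a product of projective lines, and we parameterize the components by data of linear nature. Nothing is assumed about the coradical, about generators of $H$, or about a relation with Lie theory. The result also holds for all finite quantum subgroups of any quantum group with a central Frobenius map whose kernel has odd dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A quantum subgroup of a quantum group is a Hopf algebra quotient of its coordinate algebra. The determination of quantum subgroups began with Podle\'s \cite{P}, for quantum $SU(2)$ and $SO(3)$. M\"uller \cite{Mu} found the finite quantum subgroups of the quantum special linear group. Andruskiewitsch and Garc\'\i a \cite{AG} treated the simple quantum groups at odd roots of unity, and Garc\'\i a \cite{G} the two-parameter groups $GL_{\alpha,\beta}(n)$. Roots of unity of arbitrary order have recently been considered for $SL_q(2)$ in \cite{GV}.

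In \cite{AG} and \cite{G} the starting point is the list of Hopf subalgebras of a finite-dimensional Hopf algebra, the Frobenius--Lusztig kernel. This list is available because the kernel is pointed and has explicit skew-primitive generators. The extension of the results to more general quantum groups is raised in \cite[Sec.~1]{G}. It leads to the following question: what do the quantum subgroups of an \emph{arbitrary} finite quantum group look like?

By duality, this is a question about the Hopf subalgebras of a finite-dimensional Hopf algebra $H$. They are the points of a projective variety $\Sub(H)$. Two cases are understood. If $H$ is semisimple, then $\Sub(H)$ is finite; in fact $H$ has finitely many coideal subalgebras \cite[Thm.~3.6]{EW}, and an explicit bound is given in \cite{AGP}. If $H$ is pointed, its Hopf subalgebras are generated by group-like and skew-primitive elements, by the solution of the Andruskiewitsch--Schneider conjecture announced in \cite{ASc}. The variety $\Sub(H)$ may be infinite, see for instance \cite{GP}. For a general $H$ there is no classification to rely on, and we know of no published description of the infinite families.

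In this paper we give such a description when $\dim H$ is not divisible by $8$. To state it, let $K$ be a Hopf subalgebra of $H$. The quotient $(K\wedge K)/K$ has the form $V_K\# K$ for a Yetter--Drinfeld module $V_K$ over $K$. Each submodule $U\subseteq V_K$ generates, together with $K$, a Hopf subalgebra $\gen{U}$. Its dimension is at least $\dim K\cdot\dim\B(U)$, where $\B(U)$ is the Nichols algebra of $U$. We call $U$ \emph{flat} if equality holds. See Subsection \ref{ss:filt} for details.

\begin{definition}\label{def:datum}
A \emph{pencil} over $K$ is a submodule $W\subseteq V_K$ such that
\begin{itemize}
\item $W\simeq S\oplus S$, where $S$ is simple and its braiding satisfies $c_{S,S}^2\neq\id$;
\item every simple submodule of $W$ is flat.
\end{itemize}
A \emph{family datum} of $H$ is a collection $\D=(K;W_1,\dots,W_r)$, $r\geq 0$, where
\begin{itemize}
\item $K$ is a Hopf subalgebra of $H$;
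\item $W_i\simeq S_i\oplus S_i$ are pencils over $K$, with $S_i\not\simeq S_j$ for $i\ne j$.
\end{itemize}
The order of the pencils is disregarded.
\end{definition}

The simple submodules of a pencil form a projective line. Our main result says that these lines can always be moved independently, and that there is no other way to move a Hopf subalgebra.

\begin{mtheorem}\label{thm:main}
Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item[$(a)$] For each family datum $\D=(K;W_1,\dots,W_r)$, the rule
\[
(T_1,\dots,T_r)\longmapsto\gen{T_1\oplus\dots\oplus T_r},\qquad T_i\subset W_i\text{ simple},
\]
is a closed embedding $(\PP^1)^r\to\Sub(H)$. Its image $Y_\D$ determines $\D$. Every member of $Y_\D$ has associated graded Hopf algebra $\B(S_1\oplus\dots\oplus S_r)\# K$.
\item[$(b)$] If $\dim H$ is not divisible by $8$, then $\D\mapsto Y_\D$ is a bijection between
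\begin{enumerate}
\item[$(i)$] the family data of $H$ for which $Y_\D$ is maximal under inclusion, and
\item[$(ii)$] the irreducible components of $\Sub(H)$.
\end{enumerate}
In particular, every irreducible component of $\Sub(H)$ is a product of projective lines.
\end{enumerate}
\end{mtheorem}

Part $(a)$ is proved in Subsection \ref{ss:constr}. In Subsection \ref{ss:charac} we attach a datum to a component, under a hypothesis weaker than that of $(b)$. This gives $(b)$, and also its analogue for all finite quantum subgroups of a quantum group with a central Frobenius map and a kernel of odd dimension, see Corollary \ref{cor:triple}. The quantum groups of \cite{AG} and \cite{G} are of this kind. Every power of $\PP^1$ occurs in odd dimension. The theorem fails in dimension $16$ and in positive characteristic, see Example \ref{ex:fail}. We do not settle the dimensions divisible by $8$ in general.

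We use filtrations over a Hopf subalgebra, as in the lifting method of Andruskiewitsch and Schneider \cite{AS} and its generalization by Andruskiewitsch and Cuadra \cite{AC}. The difficulty is that the graded objects which arise are not known to be Nichols algebras, and their generating modules are not known to be semisimple. We get around this by observing that whatever moves in a family must occur at least twice. Repeated summands impose strong restrictions on the root system of a Nichols algebra, and these are enough to prove semisimplicity and generation in degree one for the part that moves. We use the general theory of root systems from \cite{AHS,HS}, but no classification of Nichols algebras.

Section \ref{sec:prelim} collects what we need on Nichols algebras, filtrations and root systems. Section \ref{sec:rep} contains the results on repeated summands. In Section \ref{sec:fam} we prove Theorem \ref{thm:main} and give consequences and examples.

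\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The base field $\kk$ is algebraically closed of characteristic zero. We refer to \cite{Mo} for Hopf algebras, to \cite{HSb} for Nichols algebras and to \cite{EGNO} for tensor categories. Throughout, $H$ and $K$ are finite-dimensional Hopf algebras. By \cite{NZ}, the dimension of a Hopf subalgebra or quotient of $H$ divides $\dim H$. We write $[A:K]=\dim A/\dim K$ when $K\subseteq A$.

The Hopf subalgebras of $H$ are the subspaces that contain $1$ and are closed under product and coproduct. They form a closed subset $\Sub(H)$ of the union of the Grassmannians of $H$, which we give the reduced structure. Taking annihilators identifies $\Sub(H)$ with the variety of Hopf ideals of $H^*$, that is, of quantum subgroups of $H^*$.

A \emph{module} is a finite-dimensional object of the braided category $\YD$, that is, a module over the Drinfeld double of $K$. We denote by $[M:X]$ the multiplicity of a simple module $X$ in $M$, and by $M^{ss}$ the direct sum of the composition factors of $M$. We say that $M$ \emph{centralizes} $N$ if $c_{N,M}c_{M,N}=\id$. This relation is symmetric in $M$ and $N$. The modules centralizing a given one are closed under direct sums, tensor products, duals and subquotients. A module is \emph{symmetric} if it centralizes itself.

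\begin{lemma}\label{lem:moving}
Let $N$ be a finite-dimensional module over a finite-dimensional algebra, and let $(N_y)$ be a family of submodules.
\begin{enumerate}
\item[$(a)$] If the $N_y$ form a subbundle of the trivial bundle over an irreducible variety, they all have the same composition factors, counted with multiplicity.
\item[$(b)$] Suppose that they have the same composition factors, that $\sum_yN_y=N$ and that $\bigcap_yN_y=0$. Then $0<[N_y:X]<[N:X]$ for each composition factor $X$ of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be a primitive idempotent corresponding to $X$, so that $[N_y:X]=\dim eN_y$. In $(a)$, the functions $\dim eN_y$ and $\dim(1-e)N_y$ are lower semicontinuous with constant sum, hence constant. In $(b)$, $eN_y=0$ for all $y$ would give $eN=0$, while $eN_y=eN$ for all $y$ would give $0\ne eN\subseteq\bigcap_yN_y$.
\end{proof}

\subsection{Nichols algebras}
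For a module $M$, the component $\B^j(M)$ of the Nichols algebra is identified with the image of the quantum symmetrizer $\Omega_j\colon M^{\ot j}\to M^{\ot j}$. A \emph{pre-Nichols algebra} of $M$ is a connected graded Hopf algebra in $\YD$ generated by its component of degree one, which is $M$. It maps onto $\B(M)$. If $M$ centralizes $N$, then $\B(M\oplus N)\simeq\B(M)\ot\B(N)$ as modules \cite{Gr}.

Let $R$ be a connected graded Hopf algebra in $\YD$ whose space of primitive elements $\Prim R$ equals $R_1$. The iterated coproducts $R_j\to R_1^{\ot j}$ are injective, and we regard them as inclusions. The subalgebra generated by a submodule $U\subseteq R_1$ is then $\B(U)$.

Let $n$ be a positive integer. We call $M$ \emph{$n$-admissible} if $\dim\B(M)$ is finite and divides $n$.

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[$(a)$] Let $P$ be a connected graded Hopf algebra in $\YD$ whose dimension divides $n$, with augmentation ideal $P^+$. Then $\Prim P$ and $P^+/(P^+)^2$ are $n$-admissible.
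\item[$(b)$] If $M$ is $n$-admissible, so are all submodules of $M$ and of $M^{ss}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{NZ} applied to $P\#K$, Hopf subalgebras and quotients of $P$ have dimension dividing $\dim P$.

$(a)$ Filter the subalgebra generated by $\Prim P$ by the powers of $\kk+\Prim P$, and filter $P$ by the powers of $P^+$. The associated graded objects are pre-Nichols algebras of $\Prim P$ and of $P^+/(P^+)^2$, respectively.

$(b)$ A submodule $N\subseteq M$ is $n$-admissible because $\B(N)\subseteq\B(M)$. Now filter $\B(M)$ by giving weight $1$ to $N$ and weight $2$ to $M$. The associated graded Hopf algebra has $N\oplus M/N$ among its primitive elements, so this module is $n$-admissible by $(a)$. Repeating the argument, we reach $M^{ss}$.
\end{proof}

\subsection{Filtrations over a Hopf subalgebra}\label{ss:filt}
Let $K\subseteq A$ be Hopf subalgebras of $H$. A \emph{filtration of $A$ over $K$} is an exhaustive Hopf algebra filtration $(G_j)_{j\geq0}$ with $G_0=K$. The associated graded Hopf algebra is a bosonization $P\#K$. Here $P$ is a connected graded Hopf algebra in $\YD$ of dimension $[A:K]$, called the \emph{diagram} of the filtration.

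The wedge powers $H_j=\bigwedge^{j+1}K$ form a filtration over $K$ of a Hopf subalgebra $H_\infty$ of $H$, see \cite[5.2]{Mo} and \cite{AC}. A Hopf subalgebra $A\supseteq K$ is contained in $H_\infty$ if and only if $K$ contains the coradical of $A$. In that case we say that $A$ \emph{lies over} $K$. The subspaces $A\cap H_j$ are then the wedge powers of $K$ in $A$. We denote by $R(A)$ the diagram of this filtration and put
\[
V(A)=R_1(A),\qquad V_K=V(H_\infty).
\]
The graded Hopf algebra in Theorem \ref{thm:main}$(a)$ is $R(A)\#K$.

The algebra $(R(A)\#K)^*$ is the graded algebra of $A^*$ with respect to the powers of the ideal $K^\perp$. It is generated in degrees $0$ and $1$, and therefore $\Prim R(A)=V(A)$. Thus
\[
\B^j(V(A))\subseteq R_j(A)\subseteq V(A)^{\ot j},
\]
and $A=K$ if $V(A)=0$. If $A\subseteq A'$ both lie over $K$, then $R(A)$ is a graded Hopf subalgebra of $R(A')$.

For a submodule $U\subseteq V_K$, let $K[U]\subseteq H_1$ be the preimage of $U\#K\subseteq H_1/K$. It is a $K$-bimodule stable under the antipode, and
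\begin{equation}\label{eq:KU}
\Delta(K[U])\subseteq K\ot K[U]+K[U]\ot K.
\end{equation}
We have $A\cap H_1=K[V(A)]$ for every $A$ lying over $K$. The subalgebra $\gen{U}$ generated by $K[U]$ is a Hopf subalgebra lying over $K$. The powers of $K[U]$ form a filtration of $\gen{U}$ over $K$. Its diagram, denoted by $P(U)$, is a pre-Nichols algebra of $U$. Both $P(U)$ and $R(\gen{U})$ have dimension $[\gen{U}:K]$, so that
\begin{equation}\label{eq:flat}
U\text{ is flat}\iff P(U)=\B(U)\iff R(\gen{U})=\B(U).
\end{equation}
Moreover, if $A$ lies over $K$ and $R(A)=\B(U)$, then $A=\gen{U}$.

\begin{lemma}\label{lem:lead}
Let $P$ be the diagram of a filtration of $A$ over $K$. Then $V(A)$ has a filtration by submodules whose associated graded module embeds in $\Prim P$.
\end{lemma}

\begin{proof}
Let $(G_j)$ be the filtration and put $X_j=G_j\cap H_1$. This is a subcoalgebra and a $K$-bimodule containing $K$. Hence $X_j/K$ is a Hopf subbimodule of $V(A)\#K$, and $X_j=K[V_j]$ for a submodule $V_j\subseteq V(A)$. For $j\geq1$, the inclusion of Hopf bimodules $X_j/X_{j-1}\subseteq G_j/G_{j-1}$ gives an embedding $V_j/V_{j-1}\to P_j$. Its image consists of primitive elements, by \eqref{eq:KU}.
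\end{proof}

\subsection{Root systems}
The following theorem summarizes results of Andruskiewitsch, Heckenberger and Schneider \cite{AHS,HS}; see also \cite[Ch.~13, 14]{HSb}. They hold over any Hopf algebra with bijective antipode. For the formulation in terms of chambers, see \cite{HW} and \cite[Thm.~1.1]{C}. Let $\alpha_1,\dots,\alpha_\theta$ be the standard basis of $\ZZ^\theta$. The \emph{height} $\hgt$ of a vector is the sum of its coordinates.

\begin{theorem}\label{thm:roots}
Let $M=M_1\oplus\dots\oplus M_\theta$, with all $M_i$ simple, and assume that $\dim\B(M)<\infty$. There is a finite set of roots $\Rt=\Rt^+\sqcup-\Rt^+$, with $\{\alpha_1,\dots,\alpha_\theta\}\subseteq\Rt^+\subset\NN_0^\theta$, having the following properties.
\begin{enumerate}
\item[$(i)$] Let $f$ be a linear form on $\RR^\theta$ vanishing on no root. There is a unique basis $\Pi_f\subseteq\Rt$ of $\ZZ^\theta$, on which $f$ is positive, such that every root with $f>0$ is an $\NN_0$-combination of $\Pi_f$. Such a set is called a base.
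\item[$(ii)$] Each base $\Pi$ determines, up to isomorphism, simple modules $(M^\Pi_\beta)_{\beta\in\Pi}$, obtained from the $M_i$ by iterated reflections. For the standard basis they are the $M_i$. One has
\[
\dim\B\Big(\bigoplus_{\beta\in\Pi}M^\Pi_\beta\Big)=\dim\B(M).
\]
For distinct $\beta,\gamma\in\Pi$, the module $M^\Pi_\beta$ centralizes $M^\Pi_\gamma$ if and only if $\beta+\gamma\notin\Rt$.
\item[$(iii)$] If $\sigma$ is a permutation with $M_{\sigma(i)}\simeq M_i$ for all $i$, then $\sigma\Rt=\Rt$ and $M^{\sigma\Pi}_{\sigma\beta}\simeq M^\Pi_\beta$.
\item[$(iv)$] There are simple modules $M_\beta$, $\beta\in\Rt^+$, with $M_{\alpha_i}=M_i$, such that $\dim\B(M)=\prod_{\beta\in\Rt^+}\dim\B(M_\beta)$. \qed
\end{enumerate}
\end{theorem}

Property $(iii)$ just expresses that reflections depend only on isomorphism classes. We shall use $(i)$ in the following local form.

\begin{lemma}\label{lem:local}
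Let $E\subseteq\RR^\theta$ be a subspace. Let $f_0$ be a linear form which vanishes on $E$ and on no root outside $E$, and let $g$ be a linear form vanishing on no root in $E$. Put $\Pi=\Pi_{f_0+\varepsilon g}$ for small $\varepsilon>0$. Then $g$ is positive on $\Pi\cap E$, and every root in $E$ with $g>0$ is an $\NN_0$-combination of $\Pi\cap E$.

For $g=\hgt$, the roots of minimal height in $\Rt^+\cap E$ belong to $\Pi$. In particular, they are linearly independent.
\end{lemma}

\begin{proof}
For small $\varepsilon$ we have $f_0\geq0$ on $\Pi$. So the expansion of a root $\gamma\in E$ with $g(\gamma)>0$ involves only elements of $\Pi$ killed by $f_0$, and these lie in $E$. If $g=\hgt$, a root of minimal height in $\Rt^+\cap E$ cannot be a sum of two or more elements of $\Rt^+\cap E$.
\end{proof}

\section{Nichols algebras with repeated summands}\label{sec:rep}

The results of this section hold over an arbitrary finite-dimensional Hopf algebra $K$.

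\subsection{Two repeated summands}
The next lemma says that two repeated summands can be connected neither directly nor through a third summand. The construction of the root $\eta$ in its proof is a variant of an argument of Cuntz and Heckenberger \cite{CH} in rank three.

\begin{lemma}\label{lem:two}
Let $S$, $S'$ and $X$ be simple modules, not necessarily distinct.
\begin{enumerate}
\item[$(a)$] If $\B(S\oplus S\oplus S'\oplus S')$ is finite-dimensional, then $S$ centralizes $S'$.
\item[$(b)$] If $\B(S\oplus S\oplus S'\oplus S'\oplus X)$ is finite-dimensional, then $X$ centralizes $S$ or $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the summands in the order written, and denote the coordinates of a vector by $a_1,a_2,\dots$. Below, $i$ runs over $\{1,2\}$ and $j$ over $\{3,4\}$.

$(a)$ Suppose that $S$ does not centralize $S'$. Then the four vectors $\alpha_i+\alpha_j$ are roots. They lie in the subspace $E$ given by $a_1+a_2=a_3+a_4$, where every positive root has height at least $2$. They are linearly dependent, which contradicts Lemma \ref{lem:local}.

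$(b)$ Suppose that $X$ centralizes neither. Then $\alpha_5+\alpha_1$ and $\alpha_5+\alpha_3$ are roots. We apply Lemma \ref{lem:local} to the span $E_0$ of $\alpha_1,\alpha_3,\alpha_5$, with a form $g$ such that $g(\alpha_5)=1$ and $g(\alpha_1)=g(\alpha_3)=-\delta$, where $\delta>0$ is small. The roots in $E_0$ with $g>0$ are those with $a_5>0$, together with the negative roots with $a_5=0$. Neither $-\alpha_1$ nor $-\alpha_3$ is a sum of two or more of them. Hence
\[
\Pi\cap E_0=\{-\alpha_1,-\alpha_3,\eta\},\qquad \eta=\alpha_5+p\alpha_1+p'\alpha_3,
\]
where the coefficient of $\alpha_5$ is $1$ because $\alpha_5$ is an $\NN_0$-combination of $\Pi\cap E_0$. Since $\alpha_5+\alpha_1$ and $\alpha_5+\alpha_3$ are such combinations too, $p\geq1$ and $p'\geq1$.

By Theorem \ref{thm:roots}$(iii)$, the four distinct vectors $\alpha_5+p\alpha_i+p'\alpha_j$ are roots. On their span $E$ we have $a_1+a_2=pa_5$ and $a_3+a_4=p'a_5$, so that $\hgt=(1+p+p')a_5$. These four roots therefore have minimal height in $\Rt^+\cap E$. They are linearly dependent, which again contradicts Lemma \ref{lem:local}.
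\end{proof}

\begin{lemma}\label{lem:ext}
Let $S$ and $S'$ be simple modules that centralize each other, neither of which is symmetric.
\begin{enumerate}
\item[$(a)$] Every exact sequence $0\to S\to M\to S'\to0$ splits.
\item[$(b)$] A simple quotient $X$ of $S\ot S'$ centralizes neither $S$ nor $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The endomorphism $\id-c_{S,M}c_{M,S}$ of $M\ot S$ induces zero on $S'\ot S$. So it defines a morphism $M\ot S\to S\ot S$, which is nonzero on $S\ot S$. By adjunction we get a morphism $M\to S\ot S\ot S^*$ which is nonzero on $S$. If the sequence does not split, then $S$ is the only simple submodule of $M$, and this morphism is injective. Then $S'$ is a subquotient of $S\ot S\ot S^*$. As $S'$ centralizes $S$, it centralizes itself, a contradiction.

$(b)$ By adjunction, $S$ embeds in $X\ot S'^*$. If $S$ centralized $X$, it would centralize $X\ot S'^*$, and hence itself. The same argument applies to $S'$, since $S\ot S'\simeq S'\ot S$.
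\end{proof}

\subsection{Symmetric summands and triple summands}

\begin{lemma}\label{lem:sym}
Let $T\neq0$ be a symmetric module with $\dim\B(T)<\infty$. Then $\dim\B(T)=2^{\dim T}$, and $\dim K$ is even.
\end{lemma}

\begin{proof}
The tensor subcategory $\mathcal{C}$ generated by $T$ is a finite symmetric tensor category. By Deligne's theorem \cite[Cor.~0.7]{De}, it is equivalent to the category of representations of a finite supergroup on which a given element $z$, with $z^2=1$, acts by the parity. The equivalence preserves dimensions, since on both sides these are the Frobenius--Perron dimensions. It takes $\B(T)$ to the symmetric algebra of a super vector space. As $\B(T)$ is finite-dimensional, this space is purely odd, and so $\dim\B(T)=2^{\dim T}$.

It also follows that $z\neq1$, so the Frobenius--Perron dimension of $\mathcal{C}$ is even. This number is the dimension of a Hopf algebra quotient of the double of $K$, hence it divides $(\dim K)^2$.
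\end{proof}

\begin{lemma}\label{lem:three}
Let $S$ be a simple module such that $S\oplus S\oplus S$ is $n$-admissible. Then there is a symmetric simple module $T$ such that $T\oplus T$ is $n$-admissible.
\end{lemma}

\begin{proof}
Suppose that there is no such $T$. The set of roots $\Rt\subset\ZZ^3$ is stable under all permutations of the coordinates. Let $\sigma$ be the transposition of the first two. Consider a root of the form
\[
\gamma=(y,x,x),\qquad x,y\in\NN_0,\quad|x-y|=1.
\]
For instance, $(1,0,0)$ is one. The plane $E$ spanned by $\gamma$ and $\sigma\gamma$ is the kernel of the $\sigma$-invariant form
\[
f_0=x(a_1+a_2)-(x+y)a_3.
\]
Since $x$ and $x+y$ are coprime, for every integral point of $E$ the pair $(a_1+a_2,a_3)$ is an integer multiple of $(x+y,x)$. Thus $\gamma$ and $\sigma\gamma$ have minimal height in $\Rt^+\cap E$. By Lemma \ref{lem:local} they belong to the base $\Pi=\Pi_{f_0+\varepsilon\hgt}$, and $\sigma\Pi=\Pi$.

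By Theorem \ref{thm:roots}$(iii)$, the modules $M^\Pi_\gamma$ and $M^\Pi_{\sigma\gamma}$ are isomorphic to the same simple module $T$. By Theorem \ref{thm:roots}$(ii)$ and Lemma \ref{lem:adm}$(b)$, $T\oplus T$ is $n$-admissible. So $T$ is not symmetric, and therefore
\[
\gamma+\sigma\gamma=(x+y,x+y,2x)
\]
is a root. Then $(2x,x+y,x+y)$ is a root of the same form as $\gamma$, with twice its height. Iterating, we get infinitely many roots, a contradiction.
\end{proof}

\section{Families of quantum subgroups}\label{sec:fam}

\subsection{Construction of the families}\label{ss:constr}
In this subsection there is no restriction on $\dim H$. We fix a family datum $\D=(K;W_1,\dots,W_r)$, with $W_i\simeq S_i\oplus S_i$, and put
\[
W=W_1\oplus\dots\oplus W_r,\qquad L=\gen{W}.
\]
As $\B(W)\subseteq R(L)$ is finite-dimensional, Lemmas \ref{lem:adm}$(b)$ and \ref{lem:two}$(a)$ show that $S_i$ centralizes $S_j$ for $i\neq j$. Choose simple submodules $T_i\subset W_i$ and let $U=T_1\oplus\dots\oplus T_r$. We prove in three steps that $U$ is flat. The point is to show that the commutation relations between different $T_i$ do not produce new generators.

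\subsubsection{First step}
We place the primitive elements of $P(U)$ and the composition factors of $W$ in a single module.

\begin{lemma}\label{lem:common}
There is a module $M\supseteq\Prim P(U)$ with $\dim\B(M)<\infty$ and $[M:S_i]\geq2$ for all $i$.
\end{lemma}

\begin{proof}
Fix an integer $N>\dim L$. Give weight $1$ to $K[U]$ and weight $N$ to $K[W]$. Let $G_j$ be the sum of $K$ and of all products of these two subspaces of total weight at most $j$. By \eqref{eq:KU}, this is a filtration of $L$ over $K$. Let $P$ be its diagram and put $M=\Prim P$.

For $0<j<N$ we have $G_j=K[U]^j$, and $G_{N-1}=\gen{U}$. Hence $P(U)$ is a Hopf subalgebra of $P$, and $\Prim P(U)\subseteq M$. By Lemma \ref{lem:adm}$(a)$, $\B(M)$ is finite-dimensional. By Lemma \ref{lem:lead}, $[M:S_i]\geq[V(L):S_i]\geq2$.
\end{proof}

\subsubsection{Second step}
We show that the subspaces $T_i$ of $P(U)$ commute.

\begin{lemma}\label{lem:commute}
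For $i\neq j$, one has $T_iT_j=T_jT_i$ in $P(U)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the multiplication of $P(U)$, and let $J$ be the image of the braided commutator
\[
\mu\circ(\id-c)\colon T_i\ot T_j\longrightarrow P(U)_2.
\]
Since $(\id+c)(\id-c)=0$ on $T_i\ot T_j$, the elements of $J$ are primitive. It suffices to prove that $J=0$.

Otherwise, let $X$ be a simple quotient of $J$. It is a composition factor of the module $M$ of Lemma \ref{lem:common}. By Lemma \ref{lem:ext}$(b)$, $X$ centralizes neither $S_i$ nor $S_j$. Each $S_k$ centralizes at least one of these two, so $X$ is not isomorphic to any $S_k$. Consequently $S_i\oplus S_i\oplus S_j\oplus S_j\oplus X$ embeds in $M^{ss}$. Its Nichols algebra is finite-dimensional by Lemma \ref{lem:adm}$(b)$, and this contradicts Lemma \ref{lem:two}$(b)$.
\end{proof}

\subsubsection{Third step}
We compare dimensions.

\begin{proof}[Proof of Theorem \ref{thm:main}$(a)$]
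The subalgebra of $P(U)$ generated by $T_i$ is the image of the natural map $P(T_i)\to P(U)$. Since $T_i$ is flat, its dimension is at most $\dim\B(T_i)$. By Lemma \ref{lem:commute}, $P(U)$ is the product of these subalgebras. Therefore
\[
\dim P(U)\leq\prod_i\dim\B(T_i)=\dim\B(U).
\]
As $P(U)$ maps onto $\B(U)$, the module $U$ is flat. By \eqref{eq:flat},
\begin{equation}\label{eq:member}
R(\gen{U})=\B(U),\qquad\gen{U}\cap H_1=K[U].
\end{equation}

Now let $U$ vary in $Z=\prod_i\PP(\Hom(S_i,W_i))\simeq(\PP^1)^r$. The spaces $K[U]$ form a vector bundle on $Z$. For $N>\dim H$, the space $\gen{U}$ is the image of the multiplication $K[U]^{\ot N}\to H$. This bundle map has constant rank, so $U\mapsto\gen{U}$ is a morphism $Z\to\Sub(H)$. Its image $Y_\D$ is closed and irreducible. By \eqref{eq:member}, the intersection $A\cap H_1$ has constant dimension for $A\in Y_\D$, and it gives an inverse morphism $Y_\D\to Z$.

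Finally, the intersection $A_0$ of all members of $Y_\D$ lies over $K$, and $V(A_0)$ is contained in every $U$. So $V(A_0)=0$ and $A_0=K$. The $W_i$ are then the isotypic components of $\sum_{A\in Y_\D}V(A)$. Thus $Y_\D$ determines $\D$.
\end{proof}

\subsection{Characterization of the families}\label{ss:charac}
Let $Y$ be an irreducible component of $\Sub(H)$. From now on, $K$ denotes the intersection of the members of $Y$, and $L$ the Hopf subalgebra that they generate.

\begin{lemma}\label{lem:corad}
All members of $Y$, as well as $L$, lie over $K$.
\end{lemma}

\begin{proof}
The members of $Y$ are $H^*$-submodules of $H$, so they have the same composition factors by Lemma \ref{lem:moving}$(a)$. A subcoalgebra contains a simple subcoalgebra $C$ exactly when it has the simple $C$-comodule as a composition factor. Hence all members of $Y$ have the same coradical, which is contained in $K$. They are therefore contained in $H_\infty$, and so is $L$.
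\end{proof}

\begin{theorem}\label{thm:charac}
Let $n=[L:K]$. Assume that $n$ is not divisible by $4$, or that $\dim K$ is odd. Then $Y=Y_\D$ for a family datum $\D=(K;W_1,\dots,W_r)$.
\end{theorem}

In the rest of this subsection, admissible means $n$-admissible. By Lemma \ref{lem:sym}, the hypothesis implies the following, which is all that we use:
\begin{equation}\label{eq:hyp}
\text{if $T$ is simple and $T\oplus T$ is admissible, then $T$ is not symmetric.}
\end{equation}

Let $Y^\circ\subseteq Y$ be a dense open subset on which all the functions $\dim(A\cap H_j)$ are constant. For each $j$, the submodules $R_j(A)\subseteq R_j(L)$ form a vector bundle on $Y^\circ$. By Lemma \ref{lem:moving}$(a)$, their composition factors do not depend on $A\in Y^\circ$. Containing a given vector is a closed condition on $A$, so $\bigcap_{A\in Y^\circ}A=K$. Since $K[V(A)]\subseteq A$, it follows that
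\begin{equation}\label{eq:zero}
\bigcap_{A\in Y^\circ}V(A)=0.
\end{equation}
Put $W=\sum_{A\in Y^\circ}V(A)\subseteq V(L)$. This module is admissible by Lemma \ref{lem:adm}. Let $S_1,\dots,S_r$ be its distinct composition factors.

\begin{lemma}\label{lem:ss}
The $S_i$ are not symmetric, and $S_i$ centralizes $S_j$ for $i\neq j$. Moreover, $W=W_1\oplus\dots\oplus W_r$ with $W_i\simeq S_i\oplus S_i$. For every $A\in Y^\circ$,
\[
V(A)=\bigoplus_iT_i(A),\qquad\text{where }T_i(A)=V(A)\cap W_i\text{ is simple.}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:zero} and Lemma \ref{lem:moving}$(b)$, we have $0<[V(A):S_i]<[W:S_i]$. In particular $[W:S_i]\geq2$. All submodules of $W^{ss}$ are admissible, so $S_i$ is not symmetric, by \eqref{eq:hyp}. By Lemma \ref{lem:three} and \eqref{eq:hyp}, $[W:S_i]\leq2$. Hence $[W:S_i]=2$ and $[V(A):S_i]=1$.

For $i\ne j$, Lemma \ref{lem:two}$(a)$ shows that $S_i$ centralizes $S_j$, and then $\Ext^1(S_i,S_j)=0$ by Lemma \ref{lem:ext}$(a)$. So $W$ is a direct sum of submodules $W_i$ of length two, each with both composition factors isomorphic to $S_i$. Every submodule of $W$ is the sum of its intersections with the $W_i$. Thus $T_i(A)$ is simple and $W_i=\sum_AT_i(A)$. Being a sum of simple modules, $W_i$ is semisimple.
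\end{proof}

The next lemma is the generation in degree one that we need.

\begin{lemma}\label{lem:gen}
For every $A\in Y^\circ$, one has $R(A)=\B(V(A))$. Hence $A=\gen{V(A)}$.
\end{lemma}

\begin{proof}
The isomorphism class of $V(A)$ and the dimensions of the $R_j(A)$ do not depend on $A\in Y^\circ$. So if the claim fails, there is an integer $d\geq2$, the same for all $A\in Y^\circ$, with
\[
R_j(A)=\B^j(V(A))\ \text{ for }j<d,\qquad N_A:=R_d(A)/\B^d(V(A))\neq0.
\]
The modules $N_A$ all have the same composition factors.

Consider the functor $Q(M)=M^{\ot d}/\B^d(M)$. As $W$ is semisimple, $Q(U)$ is a direct summand of $Q(W)$ for every submodule $U\subseteq W$. If $U'$ is another submodule, there are projections $p,p'$ of $W$ onto $U,U'$ such that $pp'$ is a projection onto $U\cap U'$. An element fixed by $Q(p)$ and $Q(p')$ is fixed by $Q(pp')$. Hence
\[
Q(U)\cap Q(U')=Q(U\cap U').
\]
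We have $N_A\subseteq Q(V(A))\subseteq Q(W)$, and so $\bigcap_AN_A=0$ by \eqref{eq:zero}. Put $N=\sum_AN_A$ and let $X$ be a composition factor of $N$. By Lemma \ref{lem:moving}$(b)$, $[N:X]\geq2$.

Let $R'$ be the subalgebra of $R(L)$ generated by $W$ and all the $R_d(A)$, $A\in Y^\circ$. Since $R_j(A)\subseteq\B^j(W)$ for $j<d$, it is a graded Hopf subalgebra. It agrees with $\B(W)$ in degrees less than $d$, and $R'_d=\B^d(W)+\sum_AR_d(A)$. Therefore
\[
R'^+/(R'^+)^2\simeq W\oplus N.
\]
By Lemma \ref{lem:adm}, $W\oplus N$ is admissible, and so is $S_i\oplus S_i\oplus X\oplus X$ for every $i$. By Lemma \ref{lem:two}$(a)$, $X$ centralizes every $S_i$. It then centralizes $W$, and all subquotients of $W^{\ot d}$. But $X$ is one of these subquotients. So $X$ is symmetric while $X\oplus X$ is admissible, which contradicts \eqref{eq:hyp}.
\end{proof}

\begin{lemma}\label{lem:pencil}
Each $W_i$ is a pencil over $K$.
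\end{lemma}

\begin{proof}
Let $A\in Y^\circ$. We first show that $T=T_i(A)$ is flat. Put $B=\gen{T}\subseteq A$ and $U=V(B)$, so that $T\subseteq U\subseteq V(A)$. By Lemma \ref{lem:gen},
\[
R_j(B)\subseteq U^{\ot j}\cap\B^j(V(A)).
\]
Applying the $j$-th tensor power of a projection $V(A)\to U$, we see that the right-hand side is $\B^j(U)$. Thus $R(B)=\B(U)$.

By Lemma \ref{lem:lead}, every composition factor of $U$ is a composition factor of $P(T)$, hence of a tensor power of $S_i$. So it centralizes $S_k$ for all $k\neq i$. As $S_k$ is not symmetric, it does not occur in $U$. Therefore $U=T$, and $T$ is flat by \eqref{eq:flat}.

The morphism $A\mapsto T_i(A)$ from $Y^\circ$ to the projective line of simple submodules of $W_i$ is not constant, because its values span $W_i$. So its image is dense. On this line the function $T\mapsto\dim\gen{T}$ is lower semicontinuous, being the rank of a bundle map, and it is bounded below by $\dim K\cdot\dim\B(S_i)$. Hence the flat submodules form a closed subset. This subset is dense, so it is the whole line.
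\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charac}]
By Lemmas \ref{lem:ss} and \ref{lem:pencil}, $\D=(K;W_1,\dots,W_r)$ is a family datum. By Lemmas \ref{lem:ss} and \ref{lem:gen}, $Y^\circ\subseteq Y_\D$. Since $Y_\D$ is closed and irreducible and $Y$ is a component, $Y=Y_\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(b)$]
The number $[L:K]\cdot\dim K$ divides $\dim H$, so it is not divisible by $8$. Hence Theorem \ref{thm:charac} applies to every component. Conversely, each $Y_\D$ is irreducible, so it is contained in a component, which has the form $Y_{\D'}$. The components are therefore exactly the maximal sets $Y_\D$. The injectivity of $\D\mapsto Y_\D$ is part of $(a)$.
\end{proof}

\subsection{Some consequences and examples}
We first return to the setting of \cite{AG,G}. Let $\mathcal{O}$ be a Hopf algebra, possibly infinite-dimensional, with a central Hopf subalgebra $\mathcal{O}(G)$, where $G$ is an affine algebraic group. Assume that the Frobenius kernel $\overline{\mathcal{O}}=\mathcal{O}/\mathcal{O}(G)^+\mathcal{O}$ is finite-dimensional. For $GL_{\alpha,\beta}(n)$, under the hypotheses of \cite{G}, the kernel has odd dimension $\ell^{n^2}$. The finite-dimensional quotients of $\mathcal{O}$ involve arbitrary finite subgroups of $G$, so their dimensions may be divisible by any power of $2$. This is no obstacle.

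\begin{cor}\label{cor:triple}
Assume that $\dim\overline{\mathcal{O}}$ is not divisible by $4$, and let $A$ be a finite-dimensional Hopf algebra quotient of $\mathcal{O}$. Then the conclusion of Theorem \ref{thm:main}$(b)$ holds for $H=A^*$. In particular, every irreducible component of the variety of quantum subgroups of $A$ is a product of projective lines.
\end{cor}

\begin{proof}
The image of $\mathcal{O}(G)$ in $A$ is the algebra of functions on a finite subgroup $\Gamma\subseteq G$, and it is central. Dually, $H=\bigoplus_{\gamma\in\Gamma}H(\gamma)$ is a direct sum of subcoalgebras, and there is a Hopf algebra map $H\to\kk\Gamma$ sending $h\in H(\gamma)$ to $\varepsilon(h)\gamma$. The Hopf subalgebra $H(1)$ is dual to a quotient of $\overline{\mathcal{O}}$.

A Hopf subalgebra $B\subseteq H$ maps onto $\kk\Gamma_B$, where $\Gamma_B=\{\gamma: B\cap H(\gamma)\neq0\}$, with coinvariants $B\cap H(1)$. Hence
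\[
\dim B=|\Gamma_B|\cdot\dim(B\cap H(1)).
\]
The group $\Gamma_B$ depends only on the coradical of $B$. For the pair $K\subseteq L$ attached to a component, Lemma \ref{lem:corad} gives $\Gamma_K=\Gamma_L$. So $[L:K]=[L\cap H(1):K\cap H(1)]$ divides $\dim\overline{\mathcal{O}}$, and Theorem \ref{thm:charac} applies.
\end{proof}

\begin{cor}\label{cor:dim}
Assume that $\dim H$ is not divisible by $8$.
\begin{enumerate}
\item[$(a)$] $H$ has finitely many Hopf subalgebras if and only if there is no pencil over any Hopf subalgebra of $H$.
\item[$(b)$] If $\Sub(H)$ has a component of dimension $r\geq1$, then $\dim H$ is divisible by
\[
m\prod_{i=1}^{r}b_i^2c_i
\]
for some integers $m,b_i,c_i>1$. In particular, $\dim H$ has at least $3r+1$ prime factors, counted with multiplicity.
\end{enumerate}
\end{cor}

\begin{proof}
Part $(a)$ is immediate from Theorem \ref{thm:main}. For $(b)$, write the component as $Y_\D$ and put $m=\dim K$. Then $m>1$, because all modules over $K=\kk$ are symmetric. The index $[L:K]$ is divisible by $\dim\B(W)=\prod_i\dim\B(W_i)$. Since $S_i$ is not symmetric, $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$ are roots of $\B(W_i)$. By Theorem \ref{thm:roots}$(iv)$, $\dim\B(W_i)=b_i^2c_i$, with $b_i=\dim\B(S_i)>1$ and $c_i>1$.
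\end{proof}

\begin{example}
Let $\omega$ be a primitive cube root of unity, and let $K$ be the group algebra of a cyclic group $\langle g\rangle$ of order $3$. Let $S$ be the one-dimensional module of degree $g$ on which $g$ acts by $\omega$. Then $\B(S\oplus S)$ is of Cartan type $A_2$ and has dimension $27$, see \cite{AS}. In the Hopf algebra $H=\B(S\oplus S)\#K$, of dimension $81$, each line in $S\oplus S$ generates a Taft algebra of dimension $9$ over $K$. So $S\oplus S$ is a pencil.

The tensor power $H^{\ot r}$ has a family datum with $r$ pencils over its coradical, which has index $27^r$. By the proof of Corollary \ref{cor:dim}, no component of $\Sub(H^{\ot r})$ containing this family has dimension greater than $r$. Thus $(\PP^1)^r$ occurs as a component in odd dimension, for every $r$.
\end{example}

\begin{example}\label{ex:fail}
Let $H=\Lambda(\kk^3)\#\kk(\ZZ/2\ZZ)$, which has dimension $16$. Its Hopf subalgebras of dimension $4$ correspond to the lines in $\kk^3$ and form a component isomorphic to $\PP^2$. Replacing $\kk^3$ by $\kk^m$, one gets all Grassmannians. So some restriction on the dimension is necessary in Theorem \ref{thm:main}$(b)$.

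The hypothesis on the characteristic is necessary too. Over a field of odd characteristic $p$, consider the truncated polynomial algebra on primitive elements $x,y,z$, with $x^p=y^p=z^p=0$. It has odd dimension, and its Hopf subalgebras of dimension $p$ form a projective plane.
\end{example}

Two questions remain open. The first is whether the components of $\Sub(H)$ are products of Grassmannians in every dimension. By the proof of Theorem \ref{thm:charac}, what remains to be understood is the effect of repeated symmetric summands, as in Example \ref{ex:fail}. The second is whether the existence of a pencil forces $\dim H$ to be divisible by $2$ or $3$. By Corollary \ref{cor:dim}$(a)$, a positive answer would show that every Hopf algebra of dimension prime to $6$ has finitely many quantum subgroups.

\end{document}
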